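\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Fourier Spaces and Factors of Hilbert Representable Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flow is Hilbert representable if it is isomorphic to a weakly compact invariant subset of a unitary representation. Megrelishvili asked whether this property passes to factors. We show that it does not. For $\Z$, and for every non-compact locally compact abelian group, we construct a metrizable Hilbert representable flow with an infinite factor that has no non-constant representation on any Banach space of non-trivial type. For an arbitrary topological group, a positive answer forces every weak limit of every unitary representation to be a partial isometry. For an abelian topological group, the answer is positive exactly when every unitary representation is a direct sum of characters. As an application, the uniform closure of $B(\Z)$ has an infinite-dimensional translation-invariant $C^*$-subalgebra in which the only Fourier--Stieltjes transforms are the constants.

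\smallskip
\noindent{\em Primary MSC codes:} 43A30, 43A60, 37B05, 22A25, 46B07, 46H25
\end{abstract}

\section{Introduction}

Several familiar classes of flows of a topological group $G$ can be described by the Banach spaces on which their members are represented. A metrizable flow has a faithful representation on a reflexive space exactly when it is weakly almost periodic \cite{Me1}, on an Asplund space exactly when it is hereditarily non-sensitive \cite{GM1}, and on a space not containing $\ell^1$ exactly when it is tame \cite{GM2}. It follows from these descriptions that each of the three classes is closed under factors. Accounts of this theory can be found in \cite{GM3,Me3}.

Hilbert spaces lie at the bottom of the hierarchy. They correspond to the Fourier--Stieltjes algebra $B(G)$ and to its uniform closure, the Eberlein algebra \cite{SS}. Here there are two natural conditions on a metrizable flow $Y$:
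\begin{itemize}
\item[(i)] $Y$ has a faithful representation on a Hilbert space;
\item[(ii)] $Y$ is a factor of a flow that has such a representation.
\end{itemize}
Rudin's work \cite{Ru1} shows that a weakly almost periodic $\Z$-flow need not satisfy (ii), and Glasner and Weiss \cite{GW} gave a recurrent example. Whether (ii) implies (i) is a question of Megrelishvili \cite{Me2}; see also \cite{GW,GM3,BIT}. The results known to us are positive. With no group present, Benyamini, Rudin and Wage \cite{BRW} proved that weakly compact subsets of Hilbert spaces form a class closed under continuous images. For Roelcke precompact non-archimedean Polish groups, Ben Yaacov, Ibarluc\'{\i}a and Tsankov \cite{BIT} proved that Hilbert representations separate the points of every factor of the Hilbert compactification. We show that the answer is negative already for $\Z$, and we determine the abelian groups for which it is positive.

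A related construction appears in Stokke's paper \cite{Sto}. He attaches to a module action a \emph{Fourier space} of coefficient functions, normed as a quotient of a projective tensor product, and identifies its dual, under an Arens product, with the weak$^*$-closed operator algebra generated by the action. Every Arens product algebra whose predual contains these coefficients is then represented on the dual module. Similarly, an algebraic relation satisfied by a flow must hold in the operator algebra of each of its representations. We use this as an obstruction. Passing to a factor can make operators nilpotent, and the geometry of the representing space limits which nilpotent operators can occur. In Section 3 we give a form of Stokke's construction for flows.

The main results are in Section 4. In Section 4.1 we show that if (ii) implies (i) for a group $G$, then all weak limits of its unitary representations are partial isometries. In Section 4.2 we show that, for a non-compact locally compact abelian group, (ii) does not even guarantee one non-constant representation on a Banach space of non-trivial type. So the answer remains negative when Hilbert spaces are replaced by $L^p$-spaces ($1<p<\infty$) or by uniformly convex spaces. The geometric input here is taken from Pisier's proof of the $K$-convexity theorem \cite{Pis}. In Section 4.3 we settle the question for all abelian topological groups.

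Section 5 contains examples and an application:
\begin{itemize}
\item In Section 5.1 we give a countable subshift that satisfies (ii) but not (i).
\item In Section 5.2 we treat discrete groups with an infinite abelian subgroup, and the unitary group of $\ell^2$. The latter shows that ``non-archimedean'' cannot be omitted from the theorem of \cite{BIT}.
\item In Section 5.3 we obtain translation-invariant $C^*$-subalgebras of the Eberlein algebra that meet $B(G)$ only in the constants.
\end{itemize}

\section{Preliminary definitions and results}

Throughout, $G$ is a Hausdorff topological group, unitary representations are strongly continuous, and Banach spaces are complex. (Real spaces are covered by complexification.) A \emph{flow} is a non-empty compact Hausdorff space with a continuous left action of $G$. A \emph{factor} is the image of a flow under a continuous equivariant map onto another flow.

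\begin{dfn}
Let $G$ act strongly continuously on the right of a Banach space $V$ by linear isometries, and give $V^*$ the dual action $\la g\cdot w,v\ra=\la w,v\cdot g\ra$. A \emph{representation} of a flow $X$ on $V$ is a weak$^*$-continuous equivariant map $\beta:X\to V^*$. It is \emph{faithful} if it is injective and \emph{trivial} if it is constant. When $V$ is a Hilbert space we call $\beta$ a \emph{Hilbert representation}, and view it as a weakly continuous map into the space of a unitary representation $\sigma$, with $\beta(gx)=\sigma(g)\beta(x)$.

A flow is \emph{Hilbert representable} if it has a faithful Hilbert representation, and \emph{Hilbert approximable} if its Hilbert representations separate points. We say that $G$ has the \emph{Hilbert factor property} if every factor of a Hilbert representable flow is Hilbert approximable.
\end{dfn}

For metrizable flows, Hilbert approximability and Hilbert representability agree. Indeed, countably many representations then suffice to separate points, and one can take their direct sum after scaling.

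Let $\{\pi,\cH\}$ be a unitary representation of $G$, and let $S_\pi$ be the closure of $\pi(G)$ in the weak operator topology. This is a compact semigroup of contractions with separately continuous multiplication. It is closed under adjoints, and it is commutative if $G$ is abelian. For a unit vector $\xi$ and $0<c<1$, put
$$X_\xi=S_\pi\xi,\qquad Z_{\xi,c}=\{x\in X_\xi:\|x\|\le c\}.$$
We give $X_\xi$ the weak topology; it is the weak closure of the orbit of $\xi$. When $Z_{\xi,c}\ne\emptyset$, let $Y_{\xi,c}$ be the quotient of $X_\xi$ obtained by collapsing $Z_{\xi,c}$ to a point $*$.

\begin{lem}\label{collapse}
Suppose that $Z_{\xi,c}\neq\emptyset$.
\begin{itemize}
\item[(a)] $X_\xi$ is a Hilbert representable flow and $Y_{\xi,c}$ is a factor of it. Both are metrizable if $G$ or $\cH$ is separable.
\item[(b)] Let $\alpha$ be a representation of $Y_{\xi,c}$ and let $q:X_\xi\to Y_{\xi,c}$ be the quotient map. Then $\beta=\alpha\circ q-\alpha(*)$ is a representation of $X_\xi$, on the same space, that vanishes on $Z_{\xi,c}$. If $\beta(\xi)=0$, then $\alpha$ is trivial.
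\end{itemize}
\end{lem}

\begin{proof}
(a) The action is continuous on weakly compact sets because $\la\pi(g)x,\eta\ra=\la x,\pi(g^{-1})\eta\ra$. The set $Z_{\xi,c}$ is closed and invariant, so $Y_{\xi,c}$ is a compact Hausdorff space on which $G$ acts. This action is continuous because ${\rm id}_G\times q$ is a closed surjection. If $G$ or $\cH$ is separable, then $X_\xi$ lies in a separable subspace, so it and its Hausdorff images are metrizable.

(b) The vector $\alpha(*)$ is invariant, so $\beta$ is equivariant. The last statement holds because the orbit of $\xi$ is dense.
\end{proof}

A normed space $W$ is \emph{$B$-convex} if there are $M\ge2$ and $0<\delta<1$ such that
\begin{equation}\label{Bconvex}
\min_{\varepsilon_j=\pm1}\Big\|\sum_{j=1}^M\varepsilon_jw_j\Big\|\le M(1-\delta)\qquad\text{whenever }\|w_1\|,\dots,\|w_M\|\le1 .
\end{equation}
A Banach space has non-trivial type (type $p$ for some $p>1$) if and only if it is $B$-convex, and if and only if its dual is $B$-convex \cite[Chapter 13]{DJT}. The next lemma is due to Pisier \cite{Pis}. We include its short proof.

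\begin{lem}\label{projections}
If $W$ satisfies \eqref{Bconvex} and $P_1,\dots,P_M$ are commuting contractive idempotents on $W$, then $\|(I-P_1)\cdots(I-P_M)\|\le 2^M-\delta$.
\end{lem}

\begin{proof}
For $A\subseteq\{1,\dots,M\}$ put $P_A=\prod_{j\in A}P_j$. If the estimate fails, there are $w\in W$ and $w^*\in W^*$ of norm one with
$$\sum_A(-1)^{|A|}\re w^*(P_Aw)>2^M-\delta.$$
Each of the $2^M$ terms is at most $1$, so each exceeds $1-\delta$. Given signs $\varepsilon_j$, let $A=\{j:\varepsilon_j=1\}$. Then
$$P_A\sum_j\varepsilon_jP_jw=|A|\,P_Aw-\sum_{j\notin A}P_{A\cup\{j\}}w .$$
Applying $(-1)^{|A|}\re w^*$ gives $\|\sum_j\varepsilon_jP_jw\|>M(1-\delta)$. This holds for all signs, contrary to \eqref{Bconvex}.
\end{proof}

We also need a scalar consequence of the analyticity theorems of Beurling \cite{Beu} and Kato \cite{Kat}, which we prove by Kato's method. For a function $\phi$ on $[0,\infty)$ and $h>0$, write $\Delta_h\phi(t)=\phi(t)-\phi(t+h)$.

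\begin{lem}\label{differences}
Let $\phi:[0,\infty)\to\C$ be continuous and vanish on some interval $[a,\infty)$. Suppose there are $K>0$ and $1<\rho<2$ such that $\|\Delta_h^n\phi\|_\infty\le K\rho^n$ for all $h>0$ and $n\ge0$. Then $\phi=0$.
\end{lem}

\begin{proof}
Choose $r>1$ with $r\rho<1+r$, and fix $h>0$. The series
$$\psi=\sum_{n\ge0}r^n(1+r)^{-n-1}\Delta_h^n\phi$$
converges uniformly, with $\|\psi\|_\infty\le C:=K/(1+r-r\rho)$. Its sum vanishes on $[a,\infty)$ and satisfies $(1+r)\psi-r\Delta_h\psi=\phi$, that is, $\psi(t)+r\psi(t+h)=\phi(t)$. Hence $\psi(t)=\sum_{k\ge0}(-r)^k\phi(t+kh)$.

The entire function $L(z)=\int_0^\infty\phi(t)e^{zt}\,dt$ has exponential type and is bounded on $\{\re z\le0\}$. For $z=(\log r\pm i\pi)/h$ we have $e^{zh}=-r$, so
$$|L(z)|=\Big|\int_0^he^{zt}\psi(t)\,dt\Big|\le rCh .$$
As $h$ is arbitrary, $L$ is bounded on the two rays through $\log r\pm i\pi$ and tends to $0$ along them. These rays cut the right half-plane into three sectors, each of opening less than $\pi$. By the Phragm\'en--Lindel\"of theorem, $L$ is bounded on each sector. By Liouville's theorem $L=0$, and therefore $\phi=0$.
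\end{proof}

\section{The Fourier space of a representation of a flow}

Fix a unitary representation $\pi$, a unit vector $\xi$, and a representation $\beta:X_\xi\to V^*$. Let $W$ be the linear span of $\beta(X_\xi)$, with the norm of $V^*$. For $w=\sum_kc_k\beta(x_k)\in W$ and $v\in V$, define $w\cdot v\in C(S_\pi)$ by
\begin{equation}\label{coefficient}
(w\cdot v)(s)=\sum_kc_k\la\beta(sx_k),v\ra .
\end{equation}
At $s=\pi(g)$ this is the coefficient $\la g\cdot w,v\ra$. Since $\pi(G)$ is dense in $S_\pi$, the function $w\cdot v$ depends only on $w$ and $v$, and $\|w\cdot v\|_\infty\le\|w\|\|v\|$. We obtain a contraction from the completed projective tensor product $W\otimes^\gamma V$ into $C(S_\pi)$.

\begin{dfn}
The \emph{Fourier space} $\cF_\beta$ is the range of this contraction, with the quotient norm.
\end{dfn}

This is the construction of \cite[Section 4.2]{Sto} for the $\ell^1(G)$-module $V$, restricted to functionals in $W$ so that the coefficients extend to $S_\pi$. The next proposition is the corresponding form, for point masses $\delta_s\in\cF_\beta^*$, of the representation theorems in \cite[Sections 4.2 and 5.1]{Sto}.

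\begin{prop}\label{Gamma}
The following statements hold.
\begin{itemize}
\item[(a)] The formula $\Gamma(s)\beta(x)=\beta(sx)$ defines a unital homomorphism $\Gamma$ from $S_\pi$ into the linear contractions on $W$.
\item[(b)] For $s_1,\dots,s_n\in S_\pi$ and $a_1,\dots,a_n\in\C$,
$$\Big\|\sum_ja_j\Gamma(s_j)\Big\|=\Big\|\sum_ja_j\delta_{s_j}\Big\|_{\cF_\beta^*},$$
and this is a lower semicontinuous function of $(s_1,\dots,s_n)$.
\item[(c)] If $\beta$ is a Hilbert representation, then $\la\Gamma(s)w,w'\ra=\la w,\Gamma(s^*)w'\ra$ for all $s\in S_\pi$ and $w,w'\in W$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By \eqref{coefficient} and the estimate following it, $\|\sum_kc_k\beta(sx_k)\|\le\|\sum_kc_k\beta(x_k)\|$. So $\Gamma(s)$ is well defined and contractive. Multiplicativity is immediate from the formula.

(b) We have $(w\cdot v)(s)=\la\Gamma(s)w,v\ra$. Since $\cF_\beta$ is a quotient of $W\otimes^\gamma V$, both norms equal
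$$\sup\Big\{\Big|\sum_ja_j(w\cdot v)(s_j)\Big|:\|w\|\le1,\ \|v\|\le1\Big\}.$$
This is a supremum of continuous functions of $(s_1,\dots,s_n)$.

(c) Both sides are continuous in $s$. They agree when $s=\pi(g)$, because $G$ acts unitarily on $W$.
\end{proof}

\section{Factors of Hilbert representable flows}

\subsection{Representations on Hilbert spaces}

Proposition \ref{Gamma}(c) says that self-adjoint elements of $S_\pi$ remain self-adjoint in every Hilbert representation. In particular, they cannot become non-zero nilpotents. Restrictions of this kind on Hilbert space representations of semigroups are classical; see \cite{DR}.

\begin{thm}\label{partial}
Suppose that $G$ has a unitary representation $\pi$ such that some element of $S_\pi$ is not a partial isometry. Then there are $\xi$ and $c$ such that the factor $Y_{\xi,c}$ of $X_\xi$ is not Hilbert approximable. Thus $G$ does not have the Hilbert factor property.
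\end{thm}

\begin{proof}
If $s\in S_\pi$ is not a partial isometry, then $p=s^*s\in S_\pi$ is a positive contraction whose spectrum contains a point $t\in(0,1)$. Choose $0<a<t<b<1$ with $b^2<a$, and a unit vector $\xi$ in the spectral subspace of $p$ for $[a,b]$. Put $c=b^2$. Then $\|p^2\xi\|\le c<\|p\xi\|$, so $p^2\xi\in Z_{\xi,c}$ and $p\xi\notin Z_{\xi,c}$.

Let $\beta$ be a Hilbert representation of $X_\xi$ that vanishes on $Z_{\xi,c}$. By Proposition \ref{Gamma},
$$\|\beta(p\xi)\|^2=\la\Gamma(p)\beta(\xi),\Gamma(p)\beta(\xi)\ra=\la\beta(p^2\xi),\beta(\xi)\ra=0 .$$
By Lemma \ref{collapse}(b), no Hilbert representation of $Y_{\xi,c}$ separates the image of $p\xi$ from $*$.
\end{proof}

\subsection{Representations on spaces of non-trivial type}

On a general Banach space there are no adjoints to work with. Their role is taken by the norm estimate of Lemma \ref{projections}, which survives weak limits by Proposition \ref{Gamma}(b).

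\begin{prop}\label{type}
Suppose that $S_\pi$ contains a commuting family $\cP$ of projections whose weak operator closure contains $tI$ for every $t\in(0,1)$. Let $\xi$ be a unit vector and let $0<c<1$. If $\beta$ is a representation of $X_\xi$ on a Banach space $V$ of non-trivial type and $\beta$ vanishes on $Z_{\xi,c}$, then $\beta(\xi)=0$.
\end{prop}

\begin{proof}
The subspace $W$ of $V^*$ satisfies \eqref{Bconvex} for some $M$ and $\delta$. For $s_1,\dots,s_M\in S_\pi$ put
$$N(s_1,\dots,s_M)=\|(I-\Gamma(s_1))\cdots(I-\Gamma(s_M))\|=\Big\|\sum_A(-1)^{|A|}\delta_{s_A}\Big\|_{\cF_\beta^*},$$
where $A$ runs over the subsets of $\{1,\dots,M\}$ and $s_A$ is the product, in increasing order, of the $s_j$ with $j\in A$. Multiplication in $S_\pi$ is separately continuous, so $N$ is lower semicontinuous in each variable by Proposition \ref{Gamma}(b). The operators $\Gamma(P)$, $P\in\cP$, are commuting contractive idempotents, so $N\le2^M-\delta$ on $\cP^M$ by Lemma \ref{projections}. Passing to the limit in one variable at a time, we obtain
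$$\|(I-\Gamma(e^{-h}I))^M\|\le2^M-\delta\qquad(h>0).$$
Let $\rho=(2^M-\delta)^{1/M}$, so that $1<\rho<2$. Dividing $n$ by $M$ with remainder gives
\begin{equation}\label{powers}
\|(I-\Gamma(e^{-h}I))^n\|\le2^M\rho^n\qquad(h>0,\ n\ge0).
\end{equation}

Fix $v\in V$ and let $\phi(t)=\la\beta(e^{-t}\xi),v\ra$ for $t\ge0$. This function is continuous, and it vanishes when $e^{-t}\le c$. Moreover,
$$\Delta_h^n\phi(t)=\la(I-\Gamma(e^{-h}I))^n\,\Gamma(e^{-t}I)\beta(\xi),v\ra .$$
By \eqref{powers}, $\|\Delta_h^n\phi\|_\infty\le2^M\|\beta(\xi)\|\|v\|\rho^n$. Lemma \ref{differences} gives $\la\beta(\xi),v\ra=\phi(0)=0$. As $v$ is arbitrary, $\beta(\xi)=0$.
\end{proof}

To find representations with this property we use Kronecker sets, following West \cite{Wes} and Brown and Moran \cite{BM}.

\begin{lem}\label{kronecker}
Every non-compact locally compact abelian group $G$ has a unitary representation $\pi$, on a separable Hilbert space, that satisfies the hypothesis of Proposition \ref{type}.
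\end{lem}

\begin{proof}
The dual group $\widehat G$ is not discrete. By \cite[Theorems 2.5.5 and 5.2.2]{Ru2}, it contains a Cantor set $K$ that is either a Kronecker set or a set of type $K_m$ for some $m\geq2$. In both cases there is an $m\ge2$ with the following property: every continuous function from $K$ into the group $C_m$ of $m$-th roots of unity is a uniform limit of functions $\chi\mapsto\chi(g)$, $g\in G$.

Identify $K$ homeomorphically with $C_m^{\mathbb N}$. Let $\mu$ be the product of the uniform measures and let $\omega_n$ be the $n$-th coordinate function. Let $\pi(g)$ be multiplication by $\chi\mapsto\chi(g)$ on $L^2(K,\mu)$. Identifying functions with multiplication operators, we see that $S_\pi$ contains every continuous $C_m$-valued function. If $A\subseteq K$ is clopen, then $1_A+\omega_n1_{K\setminus A}\to1_A$ weak$^*$ in $L^\infty(\mu)$. So $S_\pi$ contains the commuting family $\cP=\{1_A:A\text{ clopen}\}$.

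Given $t\in(0,1)$, choose clopen sets $A_n$ that depend only on coordinates beyond the $n$-th and satisfy $\mu(A_n)\to t$. By independence, $1_{A_n}\to t$ weak$^*$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a non-compact locally compact abelian group, for instance $\Z$. There is a metrizable Hilbert representable flow $X$ with a dense orbit, and an infinite factor $Y$ of $X$, such that every representation of $Y$ on a Banach space of non-trivial type is trivial.
\end{thm}

\begin{proof}
Take $\pi$ from Lemma \ref{kronecker} and any unit vector $\xi$. Then $X=X_\xi$ contains $t\xi$ for $0<t\le1$, so $Z_{\xi,1/2}\neq\emptyset$ and $Y=Y_{\xi,1/2}$ is infinite. Now apply Lemma \ref{collapse} and Proposition \ref{type}.
\end{proof}

\begin{cor}
Let $\mathcal C$ be a class of Banach spaces of non-trivial type with $\ell^2\in\mathcal C$. The metrizable $\Z$-flows that have a faithful representation on a member of $\mathcal C$ do not form a class closed under factors.
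\end{cor}

\begin{remark}
(a) Non-trivial type cannot be replaced by reflexivity in Theorem \ref{main}. The flow $Y$ is metrizable and weakly almost periodic, so it has a faithful representation on a reflexive space \cite{Me1}.

(b) For $G=\Z$ the example is recurrent, as in the setting of \cite{GW}. Indeed, $t\xi\to\xi$ as $t\to1$, so $\xi$ is not isolated in $X$. Since its orbit is dense, it returns infinitely often to each of its neighbourhoods. The same is then true of its image in $Y$.
\end{remark}

\subsection{Abelian topological groups}

An abelian group that is not locally compact may have no continuous characters, and Kronecker sets are then unavailable. We use the Hilbert factor property twice instead. The first use produces a positive definite function that decays uniformly on translates of a neighbourhood of the identity. This decay makes a Riesz product continuous, and the second use is an appeal to Theorem \ref{partial}.

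\begin{thm}\label{abelian}
For an abelian topological group $G$, the following statements are equivalent:
\begin{itemize}
\item[(a)] $G$ has the Hilbert factor property;
\item[(b)] every unitary representation of $G$ is a direct sum of one-dimensional representations.
\end{itemize}
In particular, a locally compact abelian group has the Hilbert factor property if and only if it is compact.
\end{thm}

\begin{proof}
Assume (b). Let $X$ be a weakly compact invariant set for a unitary representation $\pi$, and let $Y$ be a factor of $X$. By (b), the strong closure $K$ of $\pi(G)$ is a compact abelian group. It acts continuously on $X$, and hence strongly continuously on $C(X)$. The closed $G$-invariant subspace $C(Y)\subseteq C(X)$ is therefore $K$-invariant, and so it is the closed linear span of eigenfunctions of $K$. Each such eigenfunction is a one-dimensional Hilbert representation of $Y$, and together they separate the points of $Y$. This proves (a).

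Now assume that (a) holds and (b) fails, and write $G$ additively. Some unitary representation $\pi$ has a unit vector $\xi$ orthogonal to all its eigenvectors. By the Jacobs--de Leeuw--Glicksberg decomposition \cite{dLG}, there is a net $(g_\gamma)$ in $G$ with $\pi(g_\gamma)\xi\to0$ weakly. Restrict $\pi$ to the cyclic subspace of $\xi$. Since $G$ is abelian, $\pi(g_\gamma)\to0$ in the weak operator topology. Taking adjoints, $\pi(-g_\gamma)\to0$ as well.

\smallskip
\noindent\emph{Step 1: uniform decay.} The set $Z=Z_{\xi,1/2}$ contains $0$. By (a) and Lemma \ref{collapse}, there is a Hilbert representation $\beta$ of $X_\xi$ that vanishes on $Z$ and for which $\eta=\beta(\xi)$ is a unit vector. Let $\sigma$ be the associated unitary representation, and put
$$\phi_0(g)=\la\sigma(g)\eta,\eta\ra=\la\beta(\pi(g)\xi),\eta\ra,\qquad U=\{x\in G:\|\pi(x)\xi-\xi\|\le\tfrac12\}.$$
Then $U$ is a neighbourhood of $0$. Let $y\in G$, and choose any $x_\gamma\in U$. The vector $\pi(x_\gamma+y\pm g_\gamma)\xi$ is within $\frac12$ of $\pi(y\pm g_\gamma)\xi$, which tends weakly to $0$. So every weak cluster point of the former net lies in $Z$, and $\phi_0(x_\gamma+y\pm g_\gamma)\to0$. Consequently,
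\begin{equation}\label{decay}
\lim_\gamma\ \sup_{x\in U+F}|\psi(x\pm g_\gamma)|=0
\end{equation}
for every finite $F\subseteq G$ and every finite linear combination $\psi$ of translates of $\phi_0$.

\smallskip
\noindent\emph{Step 2: a Riesz product.} We define $h_n\in G$, $\lambda_n\in\{1,i\}$, finite sets $F_n$ and functions $\phi_n$ by induction, starting with $F_0=\{0\}$. By \eqref{decay}, we can choose $h_n$ so that
\begin{equation}\label{hn}
|\phi_{n-1}(x\pm h_n)|\le2^{-n}\qquad(x\in U+F_{n-1}).
\end{equation}
Choose $\lambda_n$ so that $\re\,\lambda_n^2\phi_{n-1}(2h_n)\ge0$, and put
$$\phi_n(x)=\phi_{n-1}(x)+\tfrac14\lambda_n\phi_{n-1}(x+h_n)+\tfrac14\overline{\lambda_n}\,\phi_{n-1}(x-h_n),$$
$$F_n=\Big\{\sum_{j\le n}k_jh_j:k_j\in\Z,\ |k_j|\le n\Big\}.$$
The sets $F_n$ increase to the subgroup $\Lambda$ generated by the $h_n$. We have $\phi_n(x)=\la\sigma(x)B_n\eta,\eta\ra$, where
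$$B_n=\prod_{j\le n}\big(I+\tfrac14\lambda_j\sigma(h_j)+\tfrac14\overline{\lambda_j}\,\sigma(-h_j)\big)$$
is positive and commutes with $\sigma(G)$. So $\phi_n$ is continuous and positive definite.

By \eqref{hn}, $|\phi_n-\phi_{n-1}|\le2^{-n-1}$ on $U+F_{n-1}$. Hence $\frac12\le\phi_n(0)\le\frac32$, and the $\phi_n$ are uniformly bounded. Let $\Phi$ be a pointwise cluster point of $(\phi_n)$. It is positive definite, $\Phi(0)\geq\frac12$, and
\begin{equation}\label{limit}
|\Phi-\phi_n|\le2^{-n-1}\quad\text{on }U+F_n .
\end{equation}
In particular $\Phi$ is continuous at $0$, and hence everywhere. Write $\Phi(g)=\la\tau(g)\zeta,\zeta\ra$ for a unitary representation $\tau$ of $G$.

\smallskip
\noindent\emph{Step 3: a weak limit that is not a partial isometry.} If $y\in F_{n-1}$, then $y+h_n\in F_n$. So \eqref{hn}, \eqref{limit} and the definition of $\phi_n$ show that, for each $y\in\Lambda$,
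\begin{equation}\label{asymptotic}
\lambda_n\Phi(y+h_n)=\tfrac14\phi_{n-1}(y)+\tfrac14\lambda_n^2\phi_{n-1}(y+2h_n)+o(1)\qquad(n\to\infty).
\end{equation}
Let $s\in S_\tau$ be a cluster point of $(\tau(h_n))$. It is normal, and the closed span $\cK$ of $\tau(\Lambda)\zeta$ reduces it. Taking $y=0$ and real parts in \eqref{asymptotic}, and using the choice of $\lambda_n$, we get $|\la s\zeta,\zeta\ra|\ge\frac14\Phi(0)>0$.

Next let $\theta=\sum_yc_y\tau(y)\zeta$ be a finite sum over $\Lambda$. The function
$$Q_n(x)=\sum_{y,y'}c_y\overline{c_{y'}}\,\phi_{n-1}(y-y'+x)$$
is positive definite, so $|Q_n(2h_n)|\le Q_n(0)$. Also $Q_n(0)\to\|\theta\|^2$ by \eqref{limit}. From \eqref{asymptotic},
$$|\la\tau(h_n)\theta,\theta\ra|\le\tfrac14Q_n(0)+\tfrac14|Q_n(2h_n)|+o(1)\le\tfrac12\|\theta\|^2+o(1).$$
Thus the normal operator $s|_{\cK}$ has numerical radius at most $\frac12$, and so $0<\|s|_{\cK}\|\le\frac12$. Hence $s$ is not a partial isometry. By Theorem \ref{partial}, this contradicts (a).

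\smallskip
Finally, compact abelian groups satisfy (b), and non-compact locally compact abelian groups fail (a) by Theorem \ref{main}.
\end{proof}

\begin{remark}
The proof that (a) implies (b) uses only factors of flows of the form $X_\xi$. So, for separable $G$, (b) is also equivalent to the statement that metrizable Hilbert representable flows are closed under factors. We do not know whether the necessary condition in Theorem \ref{partial} is sufficient for the Hilbert factor property in general.
\end{remark}

\section{Examples}

\subsection{A countable subshift}

Let $\Z$ act on $\{0,1\}^{\Z}$ by $(n\cdot y)(m)=y(m+n)$, and let $E=\{\pm4^j:j\ge1\}$. The orbit closure $Y_E$ of $1_E$ consists of the translates of $1_E$, the points $1_{\{m\}}$ for $m\in\Z$, and $0$.

\begin{prop}
The subshift $Y_E$ is a factor of a metrizable Hilbert representable flow, but it is not Hilbert representable.
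\end{prop}

\begin{proof}
Let $\mu$ be the Riesz product $\prod_{j\ge1}(1+\cos4^jt)$ on the circle. Then $\widehat\mu(n)=2^{-k}$ if $n$ is a signed sum of $k$ distinct powers $4^j$, and $\widehat\mu(n)=0$ otherwise. Let $\pi(n)$ be multiplication by $e^{int}$ on $L^2(\mu)$, and let $\xi=1$. On $X_\xi$ the function $x\mapsto\la x,\xi\ra$ takes values in $\{0\}\cup\{2^{-k}:k\ge0\}$, where $\frac12$ is isolated. So the map sending $x$ to the indicator function of $\{m:\la\pi(m)x,\xi\ra=\frac12\}$ is continuous and equivariant. It sends $\xi$ to $1_E$, and hence maps $X_\xi$ onto $Y_E$.

Let $\alpha$ be a Hilbert representation of $Y_E$, with unitary representation $\sigma$. Subtracting an invariant vector, we may assume that $\alpha(0)=0$. Since $4^j\cdot1_E\to1_{\{0\}}$ and $(-4^j)\cdot1_{\{0\}}\to0$,
$$\|\alpha(1_{\{0\}})\|^2=\lim_j\la\sigma(4^j)\alpha(1_E),\alpha(1_{\{0\}})\ra=\lim_j\la\alpha(1_E),\sigma(-4^j)\alpha(1_{\{0\}})\ra=0 .$$
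So $\alpha$ is not injective.
\end{proof}

\subsection{Non-abelian groups}

\begin{cor}
Suppose that $G$ is one of the following:
\begin{itemize}
\item[(a)] a group with an open subgroup $H$ that admits a continuous homomorphism with dense range into a non-compact locally compact abelian group;
\item[(b)] the unitary group of $\ell^2$, with the strong operator topology.
\end{itemize}
Then some Hilbert representable $G$-flow with a dense orbit has an infinite factor all of whose representations on spaces of non-trivial type are trivial. These flows are metrizable if $G$ is separable.
\end{cor}

\begin{proof}
(a) Compose the homomorphism with the representation of Lemma \ref{kronecker}. The result is a representation $\pi_0$ of $H$ with the same weak operator closure. Since $H$ is open, the induced representation $\pi$ of $G$ is continuous, and its restriction to $H$ contains $\pi_0$. Let $\xi$ be a unit vector in the space of $\pi_0$. The $G$-flow $X_\xi$ contains the $H$-flow $S_{\pi_0}\xi$. Any representation $\beta$ of $X_\xi$ that vanishes on $Z_{\xi,1/2}$ restricts to a representation of this $H$-flow. If the space has non-trivial type, Proposition \ref{type} applied to $H$ gives $\beta(\xi)=0$. By Lemma \ref{collapse}, $Y_{\xi,1/2}$ is the required factor.

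(b) Identify $\ell^2$ with the space $L^2(K,\mu)$ of Lemma \ref{kronecker}. The weak closure of the unitary group contains the family $\cP$ constructed there, so Proposition \ref{type} and Lemma \ref{collapse} apply to the identity representation.
\end{proof}

Part (a) covers every discrete group with an infinite abelian subgroup. In part (b), $X_\xi$ is the closed unit ball of $\ell^2$, and the factor is obtained by collapsing the ball of radius $\frac12$. The group in (b) is Polish and Roelcke precompact, so the positive result of \cite{BIT} does not extend to all Roelcke precompact Polish groups.

\subsection{Subalgebras of the Eberlein algebra}

Although $B(G)$ is dense in the Eberlein algebra, this density can fail completely in invariant subalgebras.

\begin{cor}
Let $G$ be a non-compact locally compact abelian group. The uniform closure of $B(G)$ contains an infinite-dimensional, unital, translation-invariant $C^*$-subalgebra $\mathcal A$ such that $\mathcal A\cap B(G)=\C1$.
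\end{cor}

\begin{proof}
Take $X=X_\xi$ and $Y$ from Theorem \ref{main}, and let $y_0\in Y$ be the image of $\xi$. Let $\mathcal A$ consist of the functions $g\mapsto f(gy_0)$ with $f\in C(Y)$. It is a translation-invariant $C^*$-algebra isomorphic to $C(Y)$. The functions $x\mapsto\la x,\eta\ra$ generate $C(X)$ as a unital $C^*$-algebra, so $\mathcal A$ lies in the uniform closure of $B(G)$.

Suppose that $f(gy_0)=\la\sigma(g)\zeta,\eta\ra$ for some $f\in C(Y)$ and some unitary representation $\sigma$. Projecting $\zeta$ onto the cyclic subspace of $\eta$, we may assume that $\eta$ is cyclic. Given $y\in Y$, choose a net with $g_\gamma y_0\to y$, and let $\alpha(y)$ be a weak cluster point of $(\sigma(g_\gamma)\zeta)$. Then $\|\alpha(y)\|\le\|\zeta\|$ and
$$\la\alpha(y),\sigma(h^{-1})\eta\ra=f(hy)\qquad(h\in G).$$
Since $\eta$ is cyclic, this identity determines $\alpha(y)$ and shows that $\alpha$ is weakly continuous and equivariant. By Theorem \ref{main}, $\alpha$ is constant, and hence so is $f$.
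\end{proof}

\end{document}
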